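\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Mumford--Shah conjecture in rough domains]{The Mumford--Shah conjecture up to the boundary\\ in rough planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bounded, finitely connected planar domains in which the Mumford--Shah conjecture holds up to the boundary. They are exactly those for which $W^{1,1}$ embeds compactly in $L^1$. This class contains all Lipschitz domains, as well as domains with cusps, slits or fractal boundary.
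\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain and let $g\in L^\infty(\Omega)$. We study the pairs $(K,u)$, with $K$ relatively closed in $\Omega$ and $u\in W^{1,2}(\Omega\setminus K)$, that minimize
\begin{equation}\label{eq:MS}
E(K,u)=\int_{\Omega\setminus K}|\nabla u|^2+\int_\Omega (u-g)^2+\HH^1(K).
\end{equation}
No boundary condition is imposed. Minimizers exist in every bounded domain \cite{DCL}. We always take them reduced, so that $K$ is the support in $\Omega$ of its length measure.

Mumford and Shah \cite{MS} conjectured that $K$ consists of finitely many $C^1$ arcs. The interior part of the conjecture was recently proved in \cite{Dea26a} and \cite{OAI}: $K$ is a \emph{locally} finite $C^1$ graph in $\Omega$, whose vertices are loose ends and $120^\circ$ triple junctions. The components of the complement of the vertices in $K$ are its \emph{edges}. The interior theory does not prevent edges from accumulating at $\partial\Omega$, or from reaching it without a tangent.

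We call $K$ a \emph{finite network} if it has finitely many edges and the arclength parametrization of each edge is $C^1$ up to its endpoints, including those on $\partial\Omega$. We call $\Omega$ \emph{finitely connected} if $\R^2\setminus\Omega$ has finitely many components, none of which is a point.

\begin{thm}\label{thm:main}
For a bounded, finitely connected domain $\Omega\subset\R^2$ the following are equivalent.
\begin{enumerate}[(i)]
\item The embedding $W^{1,1}(\Omega)\hookrightarrow L^1(\Omega)$ is compact.
\item For every $g\in L^\infty(\Omega)$ and every minimizer $(K,u)$, the set $K$ is a finite network.
\end{enumerate}
If (i) fails, there is an image $g$ with two values whose minimizer is unique and has infinitely many edges.
\end{thm}

Condition (i) holds when $\Omega$ is locally the subgraph of a continuous function \cite[Chapter V]{EE}, so in particular for Lipschitz domains. By the Sobolev--Poincar\'e inequality \cite{Boj}, it also holds for John domains, such as a slit disk or the von Koch snowflake. It fails for a square to which rooms of side $r_n\to0$ are attached by passages of width $r_n^2$. Thus the conjecture is false in some Jordan domains with rectifiable boundary.

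\begin{rmk}
Finite connectivity is needed for the implication from (i) to (ii); see Remark \ref{rmk:infinite}.
\end{rmk}

The functional \eqref{eq:MS} was proposed as a model for image segmentation, and its regularity theory is presented in the monographs \cite{Dav,DF}. For $\partial\Omega$ of class $C^1$, it was shown in \cite{MaSo}, \cite[Section 13]{DL} and \cite[Section 79]{Dav} that near the boundary $K$ consists of finitely many curves meeting $\partial\Omega$ orthogonally. Together with the interior theorem this gives (ii) for $C^1$ domains, as recorded in \cite{Dea26b}. The Dirichlet problem in $C^{1,\gamma}$ domains is treated in \cite{Dea24,Dea26b}. To our knowledge, (ii) was open already for general Lipschitz domains.

The interior theorem is an input of our proof. The new difficulty is that blow-ups of $\Omega$ need not be half-planes, and the rescaled Dirichlet energy need not tend to zero at the boundary. At the end of a slit, for example, $u$ may have the same singularity as at a crack tip.

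\subsection{Overview of the proof of Theorem \ref{thm:main}}
Assume (i) and let $d$ be the distance from $\R^2\setminus\Omega$. The proof has three steps.
\begin{enumerate}[1.]
\item An arc of $K$ with small diameter and endpoints $p,q$ has length at most $C(d(p)+d(q))$. The competitors used here change $u$ in regions cut off by short curves, and (i) makes the resulting fidelity cost negligible. This step reduces the finiteness of the edges to that of the loose ends.
\item We construct a conjugate function $v$ of $u$ that vanishes on a given boundary component, and show that $v=o(\sqrt d)$ on $K$. For components of $K$ that are long compared with $d$, we cut the gap between them and the boundary. For the others we use translations, as in \cite{Dea26a}.
\item A truncation of $|v|$ satisfies a monotonicity formula of Bonnet's type \cite{Bon}, with errors. On a range of scales without loose ends the total error is $o(1)$, however long the range is. Each loose end produces a definite gain, so loose ends cannot accumulate.
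\end{enumerate}
If (i) fails, we find disjoint sets whose perimeter is at most a constant times their area. We then show that finitely many edges cannot reproduce all the two-colorings of these sets.

\section{Definitions and main results}\label{sec:def}

Throughout the paper $\Omega$ is bounded and finitely connected. Except in Section \ref{sec:converse}, we fix a minimizer $(K,u)$, and the constants $c,C>0$ may depend on $\Omega$, $g$ and $(K,u)$. We write $P(F)$ for the perimeter of $F$ relative to $\Omega$, and set
\[
M=\|g\|_\infty,\qquad \mu(A)=\int_{A\cap\Omega}|\nabla u|^2+\HH^1(K\cap A).
\]
Truncation gives $|u|\le M$, and cutting out a ball gives
\begin{equation}\label{eq:upper}
\mu(B_r(x))\le Cr\qquad\text{for all }x\in\R^2,\ r>0.
\end{equation}
By \cite{DCL}, $u$ also minimizes the weak form of $E$ in $SBV(\Omega)$; see \cite{AFP} for this space. Hence
\begin{equation}\label{eq:compare}
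\mu(\Omega)\le\int_\Omega|\nabla u'|^2+\HH^1(S_{u'})+4M^2|\{u'\ne u\}|
\end{equation}
for $u'\in SBV(\Omega)$. Competitors are tacitly truncated at $\pm M$.

The letter $Z$ denotes a component of $\R^2\setminus\Omega$. Balls centered on $Z$ are always so small that they meet no other component and every smaller concentric circle meets $Z$. If $x\in Z$ and $\varphi\in W^{1,2}$ is continuous and vanishes on $Z$, Wirtinger's inequality gives
\begin{equation}\label{eq:wirt}
\int_{\partial B_r(x)}|\varphi|^2\le4r^2\int_{\partial B_r(x)}|\partial_\tau\varphi|^2\quad\text{for a.e. }r,
\qquad
\int_{B_r(x)}|\varphi|^2\le4r^2\int_{B_r(x)}|\nabla\varphi|^2 .
\end{equation}
Terms $o(\cdot)$ that refer to a radius tending to zero are uniform in the center.

\subsection{Interior theory}
We use the following known results.

\begin{thm}\label{thm:interior}
\leavevmode
\begin{enumerate}[(a)]
\item Near each of its points, $K$ is a $C^1$ arc, a $C^1$ arc ending at the point, or three $C^1$ arcs meeting there at equal angles.
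\item If $x\in K$ and $r\le d(x)$, then $\HH^1(K\cap B_r(x))\ge cr$.
\item There is $p>2$ such that $\int_{B_{r/2}(x)}|\nabla u|^p\le Cr^{2-p/2}$ whenever $r\le d(x)$.
\item Let $x_n\in K$ and $\delta_n=o(d(x_n))$. Along a subsequence, the sets $K_n=(K-x_n)/\delta_n$ converge locally in Hausdorff distance to a line, a triple junction or a half-line $K_\infty$, with vertex $z_0$ (any point of $K_\infty$, for a line). The Dirichlet energies of $\delta_n^{-1/2}u(x_n+\delta_n\,\cdot)$ converge on balls. The limit density is zero in the first two cases and $(2\pi|z-z_0|)^{-1}$ in the third. For fixed $R$ and large $n$, the set $K_n\cap B_R(z_0)$ is diffeomorphic to $K_\infty\cap B_R(z_0)$. The convergence is $C^1$ near the smooth points of $K_\infty$.
\end{enumerate}
\end{thm}

Part (a) is \cite[Theorem 1.1]{Dea26a}, and (b) is due to \cite{DCL}. For (c) see \cite{DF13,DPF} and \cite[Chapter 6]{DF}. Part (d) combines the classification of global minimizers in \cite{Dea26a} with compactness and epsilon-regularity \cite[Theorems 1.3.3, 2.2.3 and 3.1.1]{DF}. The next lemma is deduced from (d) in the Appendix.

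\begin{lmm}\label{lmm:interior}
Let $x\in K$ and $r\le d(x)$.
\begin{enumerate}[(i)]
\item The component of $K$ through $x$ has diameter at least $cr$ and contains $K\cap B_{cr}(x)$.
\item If $x$ is a loose end, then $\int_{B_r(x)}|\nabla u|^2\ge cr$.
\item Let $\eps>0$. Every arc of $K$ from $x$ to $\partial B_r(x)$ contains the center of a ball $B\subset B_r(x)$, of radius $\rho\ge c(\eps)r$, such that $K\cap B$ is a $\frac1{10}$-Lipschitz graph crossing $B$ and $\int_B|\nabla u|^2\le\eps\rho$.
\end{enumerate}
\end{lmm}

\subsection{Arcs and loose ends}
In the next two propositions, and in Sections \ref{sec:proof}--\ref{sec:arcs}, we assume that $W^{1,1}(\Omega)\hookrightarrow L^1(\Omega)$ is compact.

\begin{prop}[Short arcs]\label{prop:arcs}
There is $r_1>0$ such that $K$ contains no simple closed curve of diameter less than $r_1$, and every simple arc $J\subset K$ with endpoints $p,q$ and $\diam J<r_1$ satisfies
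\[
\HH^1(J)\le C\,(d(p)+d(q)).
\]
\end{prop}

\begin{prop}[Loose ends]\label{prop:tips}
The set $K$ has finitely many loose ends.
\end{prop}

These are proved in Sections \ref{sec:arcs} and \ref{sec:mono}, respectively. The converse statement below is proved in Section \ref{sec:converse}.

\begin{prop}\label{prop:converse}
If the embedding is not compact, there are $G\subset\Omega$ and $M>0$ such that the minimizer for $g=M\one_G$ is unique and has infinitely many edges.
\end{prop}

\section{Preliminary results and proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The conjugate function}
Harmonic conjugates are a standard way to express Neumann conditions on rough planar sets \cite{CD,DT}. We need a version that accounts for the fidelity term. The next two statements are proved in Section \ref{sec:technical}.

\begin{lmm}\label{lmm:conj}
There are $X\in L^\infty(\Omega;\R^2)$ and $v\in W^{1,2}_{\mathrm{loc}}(\R^2)\cap C^{0,1/2}(\R^2)$ with $\nabla v=(\nabla u+X)^\perp\one_\Omega$ and the following properties.
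\begin{enumerate}[(i)]
\item $v$ is constant on each component of $\R^2\setminus\Omega$.
\item The oscillation of $v$ on an arc $J\subset K$ is at most $C\HH^1(J)$.
\item $\diverg(\nabla v-X^\perp)=0$ in $\Omega\setminus K$.
\item There is $\gamma>0$ such that, for $r\le d(x)$, $0<\sigma<\frac14$ and $a\in\R$,
\begin{equation}\label{eq:interp}
\int_{B_{r/2}(x)}|\nabla u|^2\le C\sigma^\gamma r+\frac{C}{\sigma^2r^2}\int_{B_r(x)}(v-a)^2+Cr^2 .
\end{equation}
\end{enumerate}
\end{lmm}

From now on we work near one component $Z$, and normalize $v$ so that $v=0$ on $Z$. Near $Z$ we then have $|v|\le C\sqrt d$. On $K$ this bound improves.

\begin{prop}\label{prop:small}
We have $v(p)=o(\sqrt{d(p)})$ as $p\in K$ tends to $Z$.
\end{prop}

\subsection{A truncation}
Fix $x\in Z\cap\partial\Omega$ and write $B_r=B_r(x)$. With the convention $\sup\emptyset=0$, define
\[
e(t)=\sup_{K\cap B_t}|v|,\qquad b(t)=\frac1t\int_t^{2t}e(s)\,ds,\qquad
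w=\big(|v|-b(|\cdot-x|)\big)_+,\qquad D(r)=\int_{B_r}|\nabla w|^2 .
\]
Since $e$ is nondecreasing, $w$ vanishes on $K\cup Z$. Moreover $b(t)\le e(2t)=o(\sqrt t)$ by Proposition \ref{prop:small}. The following lemma is proved in Section \ref{sec:mono}.

\begin{lmm}\label{lmm:trunc}
For small $r$ we have $D(r)\le Cr$ and
\begin{align}
D(r)&\le\int_{\partial B_r}w\,\partial_rw+Cr^{3/2}+Ce(2r)r^{1/2}\quad\text{for a.e. }r,\label{eq:green}\\
D(r)&\le\frac C{r^2}\int_{B_{2r}}v^2+o(r).\label{eq:cacc}
\end{align}
\end{lmm}

\subsection{Proof of Theorem \ref{thm:main}}
In view of Proposition \ref{prop:converse}, it remains to prove that (i) implies (ii).

\smallskip\noindent\emph{Step 1: there are finitely many edges.}
Let $x\in\partial\Omega$ and choose $r<r_1/2$ with $K\cap\partial B_r(x)$ finite. By Proposition \ref{prop:arcs}, each component $T$ of $K\cap B_r(x)$ is a locally finite tree. Its vertices have degree one or three. Since $T$ has finite length, each topological end of $T$ converges to a point of $\partial\Omega$ or of $K\cap\partial B_r(x)$. At most one end of $T$ converges to $\partial\Omega$. Otherwise $T$ would contain arcs of length bounded below with $d(p)+d(q)\to0$.

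Every tree has at least two leaves or ends in total. So every $T$ contains a loose end or has an end at a point of $K\cap\partial B_r(x)$. There are finitely many loose ends by Proposition \ref{prop:tips}, and each point of $K\cap\partial B_r(x)$ receives at most three ends. Hence there are finitely many trees, and each has finitely many leaves and ends, and therefore finitely many edges. Finitely many such balls cover $\partial\Omega$. The rest of $K$ is compact in $\Omega$, and Theorem \ref{thm:interior}(a) applies to it.

\smallskip\noindent\emph{Step 2: energy decay at boundary endpoints.}
Let $\xi(s)$, $s>0$, parametrize an edge by arclength, with $\xi(0+)=x\in Z$. Proposition \ref{prop:arcs} gives $d(\xi(s))\ge cs$ for small $s$. By Step 1, near $x$ the set $K$ has no vertices and consists of finitely many such arcs. Thus $e(t)\le Ct$ by Lemma \ref{lmm:conj}(ii).

Each small circle $\partial B_r(x)$ contains a point of $Z$ and a point of $\xi$ at distance at least $cr$ from it, and $w$ vanishes at both. Wirtinger's inequality on the two arcs between them, together with \eqref{eq:green}, gives
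\[
D(r)\le(1-c)\,rD'(r)+Cr^{3/2}.
\]
Integrating, $D(r)\le Cr^{1+\beta}$ for some $\beta\in(0,\frac12)$. By \eqref{eq:wirt} we get $\int_{B_r(x)}v^2\le Cr^{3+\beta}$. Now \eqref{eq:interp} with $\sigma=s^{\beta/4}$ yields, for some $\eta\in(0,\frac18]$,
\begin{equation}\label{eq:decay}
\int_{B_{cs}(\xi(s))}|\nabla u|^2\le Cs^{1+4\eta}.
\end{equation}

\smallskip\noindent\emph{Step 3: the tangent converges.}
Put $\rho=s^{1+\eta}$ and $I_s=(s-\rho/2,s+\rho/2)$. By \eqref{eq:decay} and Theorem \ref{thm:interior}(d), all blow-ups at $\xi(s)$ at scale $\rho$ are lines. So $K\cap B_\rho(\xi(s))$ is a single graph, and the oscillation of $\xi'$ on $I_s$ tends to zero with $s$.

Let $\zeta:I_s\to\R^2$ be $1$-Lipschitz and vanish at the endpoints. Extend it from the graph to a $C$-Lipschitz field supported in $B_\rho(\xi(s))$. Deforming by $\mathrm{id}+t\zeta$ and using \eqref{eq:compare}, we find
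\[
0\le t\int_{I_s}\xi'\cdot\zeta'+C|t|s^{1+4\eta}+Ct^2\rho+C\rho^2 .
\]
The choices $t=\pm\sqrt\rho$ give $|\int_{I_s}\xi'\cdot\zeta'|\le C\rho s^{3\eta}$. By duality there is $\tau_s\in\R^2$ with $\int_{I_s}|\xi'-\tau_s|\le C\rho s^{3\eta}$. Any two points of $[s/2,s]$ are linked by a chain of at most $Cs^{-\eta}$ such intervals, in which consecutive ones overlap in length at least $c\rho$. So $\tau_s$ varies by at most $Cs^{2\eta}$ on $[s/2,s]$. Hence $\tau_s$, and with it $\xi'(s)$, converges as $s\downarrow0$. \qed

\section{Monotonicity formula and proof of Proposition \ref{prop:tips}}\label{sec:mono}

\begin{proof}[Proof of Lemma \ref{lmm:trunc}]
We have $0\le b'(t)\le2e(2t)/t=o(t^{-1/2})$, so \eqref{eq:upper} gives $D(r)\le Cr$. On the open set $\{w>0\}\subset\Omega\setminus K$ put $W=\operatorname{sign}(v)X^\perp-\nabla b$, and put $W=0$ elsewhere. By Lemma \ref{lmm:conj}(iii), the field $\nabla w-W$ is divergence free in $\{w>0\}$. Since $w$ is continuous, it follows that
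\[
\int(\nabla w-W)\cdot\nabla(w\varphi)=0
\]
for every Lipschitz $\varphi$ supported near $x$. Letting $\varphi\to\one_{B_r}$ we obtain, for a.e.\ $r$,
\[
D(r)\le\int_{\partial B_r}w\,\partial_rw+\int_{\partial B_r}w|W|+\int_{B_r}|W||\nabla w|.
\]
On $\partial B_t$ with $t\le r$ we have $w\le C\sqrt t$ and $|W|\le C+2e(2r)/t$. Also $\int_{B_t}|\nabla w|\le Ct^{3/2}$. Summing over dyadic annuli gives \eqref{eq:green}. Taking for $\varphi$ the square of a cutoff function gives \eqref{eq:cacc}, because $w\le|v|$ and $\int_{B_{2r}}|W|^2=o(r)$.
\end{proof}

\subsection{The formula and its error term}
The next computation goes back to Bonnet \cite{Bon}. Versions for arbitrary connected cracks and for a flat Dirichlet boundary appear in \cite{CL} and \cite[Proposition 2.11]{Dea24}. Set $\Theta(r)=D(r)/r$ and
\[
\Psi(r)=\int_{\partial B_r}\Big(\partial_rw-\frac w{2r}\Big)^2+\int_{\partial B_r}\Big((\partial_\tau w)^2-\frac{w^2}{4r^2}\Big).
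\]
Both integrals are nonnegative, the second by \eqref{eq:wirt}. Their sum equals $D'(r)-\frac1r\int_{\partial B_r}w\,\partial_rw$. Hence \eqref{eq:green} implies, for $\rho<R$ and $R$ small,
\begin{equation}\label{eq:mono}
\Theta(R)-\Theta(\rho)\ge\int_\rho^R\frac{\Psi(r)}r\,dr-C\sqrt R-C\int_\rho^R\frac{e(2r)}{r^{3/2}}\,dr .
\end{equation}
The last integral tends to zero with $R$ when $R/\rho$ is bounded. The following lemma allows unbounded ratios.

\begin{lmm}[Summability of the errors]\label{lmm:sum}
There is $\kappa_1\in(0,\frac14]$ with the following property. Suppose that $0<\rho<R$ and that every loose end $y\in B_R(x)$ satisfies
\[
d(y)\le\rho+\kappa_1\frac{|y-x|^2}R .
\]
Then $\int_\rho^Re(2r)r^{-3/2}\,dr=o(1)$ as $R\to0$, uniformly in $x$ and $\rho$.
\end{lmm}

\begin{proof}
By Proposition \ref{prop:small}, $|v|\le\eps\sqrt d$ on $K\cap B_{2R}$, where $\eps\to0$ with $R$. The radii $r>R/4$ contribute at most $C\eps$.

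Let $t\le R/2$ and $p\in K\cap B_t$. Let $T$ be the component of $K\cap B_R$ through $p$, and put $d_T=\inf_Td\le t$. Join $p$ within $T$ to points where $d$ approaches $d_T$. Proposition \ref{prop:arcs} and Lemma \ref{lmm:conj}(ii) give
\[
|v(p)|\le\eps\sqrt{d_T}+Ct .
\]
By \eqref{eq:upper}, at most $C$ components $T$ meet $B_{R/2}$ and reach $\partial B_R$. Call them $T_1,\dots,T_k$.

If $T$ is not one of them and $d_T>0$, then $T$ is a compact component of $K$, hence a finite tree. Any two points of $T$ lie on an arc between two loose ends. By Proposition \ref{prop:arcs}, some loose end $y\in T$ therefore satisfies $\diam T\le C_1d(y)$, where $C_1\ge1$. Take $\kappa_1=1/(4C_1^2)$. Since $|y-x|\le t+C_1d(y)$ and $d(y)\le R$, the hypothesis gives
\[
d(y)\le\rho+\frac{t^2}{2R}+\frac{d(y)}2 .
\]
Thus $d_T\le 2\rho+t^2/R$. Altogether,
\[
e(t)\le Ct+\eps\Big(\sqrt{2\rho}+\frac t{\sqrt R}+\sum_{i=1}^k\sqrt{d_{T_i}}\,\one_{\{t\ge d_{T_i}\}}\Big).
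\]
The integral of the right-hand side against $t^{-3/2}dt$ over $(\rho,R)$ is at most $C\sqrt R+C\eps$.
\end{proof}

\subsection{Loose ends are visible at all scales}
In the next lemma the ball may be much larger than $d(y)$.

\begin{lmm}\label{lmm:visible}
There is $c_2>0$ such that $\int_{B_R(y)}v^2\ge c_2R^3$ for all loose ends $y$ near $Z$ and all small $R$.
\end{lmm}

\begin{proof}
Lemma \ref{lmm:interior}(ii) and \eqref{eq:interp}, with $\sigma$ small, give $c_1>0$ such that
\begin{equation}\label{eq:smallscale}
\int_{B_r(y)}v^2\ge c_1r^3\qquad\text{for loose ends $y$ and small }r\le d(y).
\end{equation}
Let $\kappa>0$ be small, and suppose that $\int_{B_R(y_0)}v^2<c_1\kappa^3R^3$ for a loose end $y_0$. By \eqref{eq:smallscale}, all loose ends $y\in\overline B_{R/2}(y_0)$ have $d(y)\le\kappa R$. Among them choose $y_1$ maximizing
\[
\sqrt{d(y)}-\sqrt{\kappa_1/R}\;|y-y_0| .
\]
The maximum exists because only finitely many loose ends have $d(y)\ge d(y_0)$. It is positive, so $|y_1-y_0|\le\sqrt{\kappa/\kappa_1}\,R$.

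Put $d_1=d(y_1)$ and let $x\in Z$ be a nearest point to $y_1$. For small $\kappa$ we have $B_{R/4}(x)\subset B_{R/2}(y_0)$ and $8d_1<R/8$. By maximality, every loose end $y\in B_{R/8}(x)$ satisfies
\[
\sqrt{d(y)}\le\sqrt{d_1}+\sqrt{\kappa_1/R}\,(|y-x|+d_1)\le2\sqrt{d_1}+\sqrt{\kappa_1/R}\,|y-x| .
\]
So Lemma \ref{lmm:sum} applies with radii $8d_1$ and $R/8$. By \eqref{eq:mono} and \eqref{eq:cacc},
\[
\Theta(8d_1)\le\Theta(R/8)+o(1)\le C\kappa^3+o(1).
\]
On the other hand, $w\ge|v|-o(\sqrt{d_1})$ on $B_{8d_1}(x)\supset B_{d_1}(y_1)$. Hence \eqref{eq:smallscale} and \eqref{eq:wirt} give $\Theta(8d_1)\ge c-o(1)$, with $c$ independent of $\kappa$. This is a contradiction if $\kappa$ is fixed small enough and $R$ is small.
\end{proof}

\begin{lmm}[Gain at a loose end]\label{lmm:gain}
There is $c_3>0$ such that, if $x\in Z\cap\partial\Omega$, $y$ is a loose end and $s=|y-x|$ is small, then $\int_{s/2}^{2s}\Psi(r)r^{-1}dr\ge c_3$.
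\end{lmm}

\begin{proof}
Otherwise the integrals tend to zero along a sequence $x_n,y_n$ with $s_n\to0$. The functions $s_n^{-1/2}v(x_n+s_n\,\cdot)$ vanish at the origin and are uniformly H\"older continuous. Along a subsequence they converge locally uniformly to some $v_\infty$. Since $b(t)=o(\sqrt t)$, the rescalings of $w$ converge to $w_\infty=|v_\infty|$, uniformly and weakly in $W^{1,2}(B_2(0))$.

We may assume that $(y_n-x_n)/s_n\to y_\infty=e^{i\theta_0}$. Then $w_\infty(y_\infty)=0$. By lower semicontinuity of the first term of $\Psi$, we have $w_\infty=\sqrt r\,f(\theta)$ for $\frac12<r<2$. The second term gives $\int f'^2\le\frac14\int f^2$. Since $f(\theta_0)=0$, this is the equality case in Wirtinger's inequality, and $f=a|\sin((\theta-\theta_0)/2)|$ with $a\ge0$. Therefore $\int_{B_R(y_\infty)}v_\infty^2=O(R^4)$ as $R\to0$, contradicting Lemma \ref{lmm:visible}.
\end{proof}

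\subsection{Proof of Proposition \ref{prop:tips}}
If there are infinitely many loose ends, they accumulate at a point $x\in\partial\Omega$. Starting from a small $r_0$, we define radii inductively. Given $r_k$, choose a loose end $y\in B_{r_k/4}(x)$ for which $s=|y-x|$ exceeds half the supremum of such distances, and put $r_{k+1}=s/2$.

We apply \eqref{eq:mono} on $(r_{k+1},r_k)$. The error integral is $o(1)$ on $(s/2,2s)$ and on $(r_k/4,r_k)$. If $2s<r_k/4$, it is $o(1)$ on $(2s,r_k/4)$ by Lemma \ref{lmm:sum}, because all loose ends in $B_{r_k/4}(x)$ have $d\le2s$. Lemma \ref{lmm:gain} now gives
\[
\Theta(r_k)-\Theta(r_{k+1})\ge c_3-o(1)\qquad\text{as }k\to\infty .
\]
This is impossible, since $\Theta\ge0$. \qed

\section{Proof of technical lemmas}\label{sec:technical}

\subsection{Proof of Lemma \ref{lmm:conj}}
The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\int_\Omega\nabla u\cdot\nabla\varphi+(u-g)\varphi=0\qquad\text{for all }\varphi\in W^{1,2}(\Omega\setminus K).
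\end{equation}
In particular $\int_\Omega(u-g)=0$. By the Poincar\'e inequality (Lemma \ref{lmm:iso}) and the Hahn--Banach theorem, there is $X\in L^\infty$ with $\int X\cdot\nabla\varphi=\int(u-g)\varphi$ for all $\varphi\in W^{1,1}(\Omega)$. The field $Y=(\nabla u+X)\one_\Omega$ then satisfies
\begin{equation}\label{eq:orth}
\int_\Omega Y\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in W^{1,2}(\Omega).
\end{equation}
So $Y$ is divergence free in $\R^2$, and $Y^\perp=\nabla v$ for some $v\in W^{1,2}_{\mathrm{loc}}$. By \eqref{eq:upper} and Morrey's lemma, $v\in C^{0,1/2}$. Property (iii) expresses that $\curl\nabla u=0$ in $\Omega\setminus K$.

(i) Let $a,a'\in Z$ be distinct endpoints of a simple polygonal arc $\Gamma$ that otherwise lies in $\Omega$. It cuts $\Omega$ into two parts; call one of them $U$. Let $\psi_\eps$ be a cutoff function that vanishes on $B_\eps(a)\cup B_\eps(a')$, equals $1$ outside the doubled balls, and has $|\nabla\psi_\eps|\le C/\eps$. Split it into a part compactly supported in $\Omega$ and a part vanishing near $\Gamma$. Stokes' theorem for the first part and \eqref{eq:orth} for the second give
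\[
\int_UY\cdot\nabla\psi_\eps=\pm\int_\Gamma v\,d\psi_\eps .
\]
The left-hand side is $O(\sqrt\eps)$ by \eqref{eq:upper}, and the right-hand side tends to $\pm(v(a)-v(a'))$. Points accessible by segments are dense in $\partial\Omega$, so $v$ is constant on $\partial Z$. Since $\nabla v=0$ in the interior of $Z$, it is constant on $Z$.

(ii) Near a point that is not a vertex, write $K$ as a $1$-Lipschitz graph $x_2=k(x_1)$. For a test function $\psi$ of one variable, let $\varphi=\psi(x_1)\big(1-(x_2-k(x_1))/\eps\big)_+$ above the graph and $\varphi=0$ below it. By Stokes' theorem and \eqref{eq:EL},
\[
\Big|\int v(x_1,k(x_1))\,\psi'(x_1)\,dx_1\Big|=\Big|\int X\cdot\nabla\varphi-(u-g)\varphi\Big|\le C\int|\psi|+o(1)\quad\text{as }\eps\to0 .
\]
So $v$ is $C$-Lipschitz along edges, and (ii) follows by continuity at the vertices.

(iv) By \eqref{eq:upper} and Theorem \ref{thm:interior}(b), the points of $B_{r/2}(x)$ within distance $\sigma r$ of $K$ have total area at most $C\sigma r^2$. By Theorem \ref{thm:interior}(c) and H\"older's inequality, they carry Dirichlet energy at most $C\sigma^{1-2/p}r$. The energy in the rest of $B_{r/2}(x)$ is estimated by Caccioppoli's inequality for the equation in (iii). \qed

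\subsection{Small components}
The proof of the next lemma adapts the argument of \cite[Section 3]{Dea26a}, which adds the second variations under perpendicular translations of a compact piece of $K$. Here the rigidity comes from variations of $u$ that are discontinuous across $Z$. We do not need a minimality property in a limit domain.

\begin{lmm}\label{lmm:translate}
There is no sequence of components of $K$ whose diameters $\delta_n$ tend to zero and whose distances from $Z$ lie between $c\delta_n$ and $C\delta_n$.
\end{lmm}

\begin{proof}
Suppose that there is one. Rescale by $\delta_n$ about a nearest point of $Z$, dividing $u$ and $v$ by $\sqrt{\delta_n}$. Denote the rescaled objects by $\Omega_n,Z_n,K_n,u_n,v_n,\mu_n$, and the rescaled component by $Q_n$. Thus $0\in Z_n$. We identify $\R^2$ with $\C$ and pass to subsequences freely.

The sets $Q_n$ converge to a continuum $Q$ of diameter one. By Lemma \ref{lmm:interior}(i), a fixed neighborhood $N$ of $Q$ lies in $\Omega_n$ and meets $K_n$ only in $Q_n$. Using level curves of the exterior conformal map of $Q$, choose smooth Jordan domains $O\Subset O'$ with $Q\subset O$ and $A:=\overline{O'}\setminus O\subset N$. For large $n$, a neighborhood of $A$ misses $K_n$. The connected set $Z_n$ misses $A$ and has large diameter, so it lies outside $\overline{O'}$. Hence $\overline{O'}\subset\Omega_n$.

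Near $A$ we have $\Delta u_n\to0$ uniformly, so $f_n=2\partial u_n$ converges uniformly there to a holomorphic function $f$. Take a real $\zeta\in C_c^\infty(O')$ equal to $1$ near $\overline O$, and put $m=f\,\bar\partial\zeta$.

\smallskip\noindent\emph{Step 1: second variation.}
Let $\varphi_n\in W^{1,2}_{\mathrm{loc}}(\Omega_n;\C)$ have bounded Dirichlet integrals and satisfy $\delta_n|\{\varphi_n\ne0\}|\to0$. We claim that
\begin{equation}\label{eq:stab}
\liminf_{n\to\infty} S_n(\varphi_n)\ge0,\qquad\text{where}\quad
S_n(\varphi)=\int_{\Omega_n}|\partial\varphi|^2-|\bar\partial\varphi|^2+2|\bar\partial\varphi-m|^2 .
\end{equation}
For small $t\in\C$, let $\Phi_t(z)=z+t\zeta(z)$ and consider the competitor $(u_n+\re(t\varphi_n))\circ\Phi_t^{-1}$. The length of $K_n$ is unchanged, because $\zeta$ is locally constant near $K_n$. Put
\[
\nu=\frac{t\,\bar\partial\zeta}{1+t\,\partial\zeta},\qquad F=f_n+t\,\partial\varphi_n+\bar t\,\overline{\bar\partial\varphi_n}.
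\]
After a change of variables, the Dirichlet integrand of the competitor is
\[
\frac{|F-\bar\nu\bar F|^2}{1-|\nu|^2}=|F|^2-2\re(\nu F^2)+2|\nu|^2|F|^2+O(|\nu|^3|F|^2).
\]
Average over the argument of $t$. The terms of order one disappear, and the coefficient of $|t|^2$ is
\[
|\partial\varphi_n|^2+|\bar\partial\varphi_n|^2-4\re\big(f_n\bar\partial\zeta\,\overline{\bar\partial\varphi_n}\big)+2|f_n\bar\partial\zeta|^2 .
\]
So \eqref{eq:compare} gives $|t|^2S_n(\varphi_n)\ge-C|t|^3-o(1)$. Letting $n\to\infty$ and then $t\to0$ proves \eqref{eq:stab}.

\smallskip\noindent\emph{Step 2: $f$ extends holomorphically to $O$.}
Let $h$ be the Cauchy transform of $m$. It is smooth and satisfies $\bar\partial h=m$, $h(\infty)=0$ and $\int_\C|\partial h|^2=\int_\C|\bar\partial h|^2$. Let $\beta_n$ be closed complex $1$-forms on $\Omega_n$ that are bounded in $L^2$ and vanish outside $B=B_1(0)$. By Lemma \ref{lmm:primitive}, $\beta_n=dk_n$ with $\delta_n|\{k_n\ne0\}|\to0$. Since $h$ is a limit of compactly supported functions in the Dirichlet norm, \eqref{eq:stab} applies to $h+k_n$. We have
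\[
S_n(h+k_n)=-\int_{\C\setminus\Omega_n}|\partial h|^2+\re\Big(i\int_{\Omega_n}dh\wedge\overline{\beta_n}\Big)+\int_{\Omega_n}\big(|\partial k_n|^2+|\bar\partial k_n|^2\big).
\]
Taking $\beta_n=0$, and then multiplying a general $\beta_n$ by small complex numbers, we deduce that
\[
\int_{\C\setminus\Omega_n}|dh|^2\to0\qquad\text{and}\qquad\int_{\Omega_n}dh\wedge\overline{\beta_n}\to0 .
\]
A form $\beta\in L^2(\Omega_n\cap B)$, extended by zero, is closed in $\Omega_n$ exactly when $\int d\psi\wedge\bar\beta=0$ for all $\psi\in C_c^\infty(\Omega_n;\C)$. By Hilbert space duality, there are therefore $\psi_n\in C_c^\infty(\Omega_n;\C)$ with $d\psi_n\to dh$ in $L^2(B)$. They are bounded in $L^2(B)$ by \eqref{eq:wirt}, so $\psi_n\to h-h_0$ in $W^{1,2}(B)$ for some constant $h_0$.

Let $a\in B$ be a subsequential limit of points of $Z_n$. Passing to the limit in \eqref{eq:wirt} gives
\[
\int_{B_\rho(a)}|h-h_0|^2\le4\rho^2\int_{B_\rho(a)}|\nabla h|^2
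\]
for small $\rho$, so $h(a)=h_0$. Such points lie on every circle $|z|=t<1$, and they lie outside $\overline{O'}$, where $h$ is holomorphic. By the identity theorem $h$ is constant outside $\overline{O'}$, hence zero there. The function $h-f\zeta$ is holomorphic near $A$ and vanishes outside $\overline{O'}$, so it vanishes near $A$. Thus $f=h$ near $\partial O$, and $h$ is holomorphic near $\overline O$.

\smallskip\noindent\emph{Step 3: removal of $Q_n$.}
Let $u_*$ be a real harmonic function near $\overline O$ with $2\partial u_*=h$. After subtracting constants, $u_n\to u_*$ in $C^1$ near $\partial O$. Replacing $u_n$ by $u_*$ in $O$ and interpolating near $\partial O$ gives
\[
\mu_n(O)\le\int_O|\nabla u_*|^2+o(1).
\]
The weak limit $v_\infty$ of $v_n$ coincides near $\partial O$ with a harmonic conjugate of $u_*$. By Dirichlet's principle,
\[
\int_O|\nabla u_*|^2\le\int_O|\nabla v_\infty|^2\le\liminf_{n\to\infty}\int_O|\nabla u_n|^2 .
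\]
Hence $\HH^1(K_n\cap O)\to0$. This is absurd, since $Q_n$ is connected and has diameter one.
\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}
Suppose that $q_n\in K$ tends to $Z$ and $|v(q_n)|\ge\eps\sqrt{d_n}$, where $d_n=d(q_n)$ and $\eps>0$. Let $Q_n$ be the component of $K$ through $q_n$. Along a subsequence one of two cases occurs.

\smallskip\noindent\emph{Case 1: $\diam Q_n\le Cd_n$.}
By \eqref{eq:upper} and Lemma \ref{lmm:conj}(ii), the oscillation of $v$ on $Q_n$ is $O(d_n)$. So $|v|\ge\frac\eps2\sqrt{d_n}$ on $Q_n$. Since $|v|\le C\sqrt d$, we get $d\ge cd_n$ on $Q_n$. Also $\diam Q_n\ge cd_n$ by Lemma \ref{lmm:interior}(i). This contradicts Lemma \ref{lmm:translate}.

\smallskip\noindent\emph{Case 2: $\diam Q_n/d_n\to\infty$.}
Fix $L>1$ and put $R=Ld_n$. Let $x\in Z$ be a nearest point to $q_n$. For large $n$ there is a simple arc $J\subset K$ that starts at $q_n$ and stays in $B_R(x)$ until it ends on $\partial B_R(x)$. Its length is $O(R)$, so $v=v(q_n)+O(R)$ on $J$.

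Let $\Gamma$ follow the segment $[x,q_n]$ from $x$ until it first meets $J$, and then follow $J$ to $\partial B_R(x)$. The components of $\Omega\cap B_R(x)$ are simply connected, so $\Gamma$ cuts one of them into two parts. Call one of these parts $U$, and put
\[
\psi(z)=\min\Big\{1,\frac{\log_+(R/|z-x|)}{\log L}\Big\},\qquad I=\int_U\nabla u\cdot\nabla\psi .
\]
The competitor $u+t\psi\one_U$ jumps only on $K\cup[x,q_n]$. By \eqref{eq:compare},
\[
0\le2tI+\frac{2\pi t^2}{\log L}+d_n+CR^2\quad\text{for all }t\in\R,
\qquad\text{so}\qquad I^2\le\frac{2\pi(d_n+CR^2)}{\log L}.
\]

For a.e.\ $r$, the set $U\cap\partial B_r(x)$ is a union of arcs. Their endpoints lie on $Z$, where $v=0$, or are transversal crossings of $\Gamma$. The flux of $Y=\nabla u+X$ through an arc is the increment of $v$ along it. Integrating in $r$ gives $\int_UY\cdot\nabla\psi=\pm\int_\Gamma v\,d\psi$. Since $\psi=1$ on $[x,q_n]$ and $|\nabla\psi|\le C(L)/d_n$, it follows that $|I|=|v(q_n)|+O(d_n)$, with a constant depending on $L$. Letting $n\to\infty$ we obtain $\eps^2\le2\pi/\log L$, which is false for large $L$. \qed

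\section{Short arcs: proof of Proposition \ref{prop:arcs}}\label{sec:arcs}

We first show that little energy lies very close to the boundary.

\begin{lmm}[Boundary layer]\label{lmm:layer}
There is $\kappa\in(0,\frac18]$ such that, for $x_0\in\partial\Omega$ and small $r$,
\[
\mu\big(B_r(x_0)\cap\{d\le\kappa r\}\big)\le r/4 .
\]
\end{lmm}

\begin{proof}
Let $x_0\in Z$ and $B=B_{2r}(x_0)$. On $\Omega$ define the $1$-Lipschitz function $h(x)=\max\{d(x),|x-x_0|-r\}$. Fix $m\in\N$. For $\lambda=8^{-k}r$ with $k=1,\dots,m$, the sets $A'=\{\lambda/2<h<3\lambda\}$ are disjoint subsets of $B$. So we can choose $\lambda$ with $\mu(A')\le Cr/m$. Put
\[
A=\{\lambda\le h\le2\lambda\},\qquad \chi=\min\{1,(h/\lambda-1)_+\}.
\]
We construct a competitor whose derivative is close to $\chi Du$.

By Vitali's covering lemma there are points $x_i\in K\cap A$ such that the balls $B_{d(x_i)/5}(x_i)$ are disjoint and $N=\bigcup_i\overline B_{d(x_i)}(x_i)$ covers $K\cap A$. Since $d\le2\lambda$ on $A$, the small balls lie in $A'$. Theorem \ref{thm:interior}(b) therefore gives
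\[
\sum_id(x_i)\le Cr/m .
\]
Each disk of $N$ touches $Z$, and the disks can accumulate only on $Z$. Thus $N\subset B$, and $Z\cup N$ is closed and connected. In $\Omega\setminus N$ the function $\chi$ is locally constant near $K$. Hence
\[
\curl(\chi Du)=f:=\partial_1\chi\,\partial_2u-\partial_2\chi\,\partial_1u\qquad\text{in }\Omega\setminus N,
\]
where $f\in L^2(\Omega)$ is computed with the approximate gradient of $u$.

Cover $A$ by balls of radius $3\lambda$ that are centered on $Z$, lie in $B$ and have bounded overlap. By \eqref{eq:wirt}, every $\varphi\in C_c^\infty(\Omega)$ satisfies
\[
\Big|\int f\varphi\Big|\le\lambda^{-1}\mu(A')^{1/2}\|\varphi\|_{L^2(A)}\le C(r/m)^{1/2}\|\nabla\varphi\|_{L^2(B)} .
\]
By the Hahn--Banach theorem there is a field $\alpha\in L^2(\Omega;\R^2)$, vanishing outside $B$, with $\curl\alpha=-f$ in $\Omega$ and $\int|\alpha|^2\le Cr/m$.

The measure $(\chi-1)Du+\alpha$ is curl free in $\Omega\setminus N$ and vanishes outside $B$. Let $k$ be its primitive given by Lemma \ref{lmm:primitive}. Set $u'=u+k$ in $\Omega\setminus N$ and $u'=0$ in $N$. Then $Du'=\chi Du+\alpha$ in $\Omega\setminus N$, and $|\{u'\ne u\}|=o(r)$. The jump set of $u'$ is contained in the union of $K\cap\{h>\lambda\}$ and the circles bounding $N$. By \eqref{eq:compare} and \eqref{eq:upper},
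\[
\mu(\{h\le\lambda\})\le2\int_{B\cap\Omega}|\nabla u||\alpha|+\int|\alpha|^2+2\pi\sum_id(x_i)+o(r)\le\frac{Cr}{\sqrt m}+o(r).
\]
It suffices to fix $m$ large and take $\kappa=8^{-m}$.
\end{proof}

The following comparison, in which a constant is matched to the value of $u$ across a regular piece of $K$, is classical in the interior; see \cite{Dav} and \cite[Lemma 4.3.1]{DF}.

\begin{proof}[Proof of Proposition \ref{prop:arcs}]
Let $J\subset K$ be a simple arc of small diameter $r$, and suppose that $d(p)+d(q)\le\eps r$, where $\eps<\kappa$. We show that this is impossible if $\eps$ is small. The estimate then follows, since $\HH^1(J)\le Cr$ by \eqref{eq:upper}.

The arc $J$ has length at least $r$ and lies in a ball of radius $2r$ centered on $\partial\Omega$. By Lemma \ref{lmm:layer}, it contains a point $x$ with $d(x)>2\kappa r$. Apply Lemma \ref{lmm:interior}(iii) in $B_{\kappa r}(x)$, with a small absolute constant $\eps_0$. We get a ball $B=B_\rho(z)\subset\{d>\kappa r\}$, with $z\in J$ and $\rho\ge cr$, such that $K\cap B$ is a Lipschitz graph and $\int_B|\nabla u|^2\le\eps_0\rho$. This graph lies in $J$, because $p,q\notin B$.

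Extend $J$ to a curve $\Gamma$ by shortest segments from $p$ and $q$ to $\partial\Omega$. These segments miss $B$, and they end on the same component $Z$. A loop in $\Omega$ has the same winding number about both endpoints of $\Gamma$, so its intersection number with $\Gamma$ is even. We can therefore give two colors to the components of $\Omega\setminus\Gamma$ according to the parity of crossings. The two halves of $B\setminus K$ receive different colors. Let $G$ be the color class of smaller area. Since $P(G)\le Cr$, Lemma \ref{lmm:iso} gives $|G|=o(r)$.

Let $B^+$ be the half of $B\setminus K$ outside $G$, and let $a$ be the mean of $u$ on $B^+$. Take a cutoff function $\chi$ that vanishes on $B_{\rho/2}(z)$, equals $1$ near $\partial B$, and has $|\nabla\chi|\le C/\rho$. Define
\[
u'=a\ \text{ in }G,\qquad u'=a+\chi(u-a)\ \text{ in }B^+,\qquad u'=u\ \text{ elsewhere}.
\]
By Poincar\'e's inequality in $B^+$, the Dirichlet energy increases by at most $\rho/2$ if $\eps_0$ is small. We have erased $K\cap B_{\rho/2}(z)$, of length at least $\rho$, and added at most the two segments. So \eqref{eq:compare} gives $cr/2\le\eps r+o(r)$, which is false for small $\eps$ and $r$.

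If $J$ is a simple closed curve of small diameter $r$, it again contains a point with $d>2\kappa r$. This is clear if $\dist(J,\partial\Omega)\ge r$, and follows from Lemma \ref{lmm:layer} otherwise. The same comparison applies, with no segments and with $G$ the region enclosed by $J$.
\end{proof}

\section{Domains without compact embedding: proof of Proposition \ref{prop:converse}}\label{sec:converse}

We call a set $G\subset\Omega$ of finite perimeter \emph{$\Lambda$-minimal} if $P(G)\le P(F)+\Lambda|F\triangle G|$ for all $F\subset\Omega$. For smooth sets, a statement like the next one is obtained by calibration in \cite{ABD}.

\begin{lmm}\label{lmm:exact}
Let $G$ be $\Lambda$-minimal and let $g=M\one_G$, with $M$ large depending only on $\Lambda$. Then the only minimizer is $u=g$, with $K$ the support of $D\one_G$ in $\Omega$.
\end{lmm}

\begin{proof}
Let $(K,u)$ be a minimizer and put $T=\{|u-g|\ge M/3\}$. This set contains $\{M/3\le u\le2M/3\}$. It also contains $\{u>t\}\triangle G$ for $M/3<t<2M/3$. Averaging over these $t$ and using the coarea formula, we get
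\[
P(G)\le\HH^1(K)+\frac3M\int_T|\nabla u|+\Lambda|T|
\le\HH^1(K)+\int_\Omega|\nabla u|^2+\Big(\frac9{4M^2}+\Lambda\Big)\frac9{M^2}\int_\Omega(u-g)^2 .
\]
For large $M$ this gives $E(K,u)\ge P(G)+\frac12\int(u-g)^2$. The function $g$ has energy $P(G)$ in $SBV(\Omega)$, so $u=g$.
\end{proof}

Map $\Omega$ conformally onto a bounded domain whose boundary consists of finitely many disjoint analytic Jordan curves. The closure of this domain is a compactification $\widehat\Omega$ of $\Omega$. We use two classical consequences of the length--area method \cite[Chapters 1 and 2]{Pom}.
\begin{enumerate}[(P1)]
\item Curves in $\Omega$ of small length have uniformly small diameter in $\widehat\Omega$.
\item Every boundary point of $\widehat\Omega$ has arbitrarily small neighborhoods whose relative boundary is a curve in $\Omega$ of arbitrarily small length.
\end{enumerate}
Lengths and areas always refer to the Euclidean metric of $\Omega$.

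\begin{proof}[Proof of Proposition \ref{prop:converse}]
\emph{Step 1: disjoint sets with short boundary.}
We construct a constant $A$, a boundary point $\zeta$ of $\widehat\Omega$ and disjoint nonempty open sets $F_n\subset\Omega$ such that
\begin{equation}\label{eq:rooms}
|F_n|\to0,\qquad\HH^1(\partial F_n\cap\Omega)\le A|F_n|,
\end{equation}
and such that the closures of the $F_n$ in $\widehat\Omega$ converge to $\zeta$ without containing it.

By Lemma \ref{lmm:iso} there are sets with $0<|F_n|\to0$ and $P(F_n)\le A|F_n|$. Approximate their characteristic functions by smooth functions and apply the coarea formula and Sard's theorem. After enlarging $A$, we obtain open sets with smooth relative boundary that satisfy \eqref{eq:rooms}. Passing to a suitable component, we may assume that $F_n$ is connected.

Each component of $\partial F_n\cap\Omega$ is a short closed curve or a short curve with both ends on $\partial\Omega$. By (P1), it cuts off a piece of small diameter in $\widehat\Omega$. We claim that $F_n$ lies in one of these pieces. Otherwise $\Omega\setminus F_n$ is the union of their relative closures. The pieces bounded by closed curves have total area $o(1)$ by the isoperimetric inequality, and the others miss a fixed compact disk in $\Omega$. This contradicts $|F_n|\to0$.

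So a subsequence of the $F_n$ converges to a point $\zeta\in\widehat\Omega$. We have $\zeta\notin\Omega$, since otherwise the isoperimetric inequality would give $4\pi|F_n|\le A^2|F_n|^2$. By (P2), we can remove a tiny closed neighborhood of $\zeta$ from each $F_n$ and keep \eqref{eq:rooms} with a larger $A$. A further subsequence is then pairwise disjoint.

\smallskip\noindent\emph{Step 2: colorings.}
For $I\subset\N$ put $S_I=\bigcup_{n\in I}F_n$. By the direct method there is a set $G_I$ minimizing $P(G)+4A|G\triangle S_I|$ among all $G\subset\Omega$. It is $4A$-minimal. Comparing it with the set that equals $S_I$ in $F_n$ and $G_I$ elsewhere, we find
\begin{equation}\label{eq:color}
P(G_I;F_n)\le A|F_n|,\qquad|(G_I\triangle S_I)\cap F_n|\le\tfrac14|F_n| .
\end{equation}

Take five pairwise disjoint infinite sets $I\subset\N$. Suppose that, for each of them, the minimizer given by Lemma \ref{lmm:exact} for $G_I$ has finitely many edges. Edges have finite length, so by (P1) the closure of $K$ meets the boundary of $\widehat\Omega$ in a finite set. Hence there are two open boundary arcs, one on each side of $\zeta$ and ending at $\zeta$, near each of which all five functions $\one_{G_I}$ are constant. There are only four possible pairs of constants. So two of the sets, say $G_I$ and $G_{I'}$, coincide near both arcs.

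For large $n\in I$, the closure of $F_n$ meets the boundary of $\widehat\Omega$ only within these two arcs. Therefore $E_n=(G_I\triangle G_{I'})\cap F_n$ is relatively compact in $\Omega$. By \eqref{eq:rooms} and \eqref{eq:color}, we have $|E_n|\ge\frac12|F_n|$ and $P(E_n)\le3A|F_n|$. The isoperimetric inequality in $\R^2$ gives $2\pi|F_n|\le9A^2|F_n|^2$, which is false for large $n$. So one of the five sets $G_I$ has the required property.
\end{proof}

\begin{rmk}\label{rmk:infinite}
Let $S\subset(-1,1)$ be a compact set whose components are infinitely many nondegenerate intervals, and let $\Omega=(-1,1)^2\setminus(S\times\{0\})$. Up to a null set, $\Omega$ is a union of two rectangles, so the embedding is compact. Slicing along the vertical segments that avoid $S\times\{0\}$ shows that the upper half $G$ of $\Omega$ is $1$-minimal. Lemma \ref{lmm:exact} does not use finite connectivity. It gives a minimizer with $K=((-1,1)\setminus S)\times\{0\}$, which has infinitely many edges.
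\end{rmk}

\appendix
\section{Auxiliary facts}

The first lemma is a special case of a criterion of Maz'ya \cite[Chapter 5]{Maz}.

\begin{lmm}\label{lmm:iso}
The embedding $W^{1,1}(\Omega)\hookrightarrow L^1(\Omega)$ is compact if and only if
\[
\omega(t):=\sup\{|F|/P(F):\ F\subset\Omega,\ 0<|F|\le t\}\to0\quad\text{as }t\to0 .
\]
In that case the Poincar\'e inequality holds in $W^{1,1}(\Omega)$, and $\min\{|F|,|\Omega\setminus F|\}=o(P(F))$ as $P(F)\to0$.
\end{lmm}

\begin{proof}
If $\|f\|_{W^{1,1}}\le1$, the coarea formula gives $\int(|f|-1/t)_+\le\omega(t)$. So if $\omega(t)\to0$, the unit ball of $W^{1,1}$ is equi-integrable, and hence precompact in $L^1$ by the local Rellich theorem. Conversely, suppose that $|F_n|\to0$ and $P(F_n)\le A|F_n|$. Then smooth approximations of $\one_{F_n}/|F_n|$ are bounded in $W^{1,1}$ but not equi-integrable.

Compactness and connectedness give the Poincar\'e inequality, and hence $\min\{|F|,|\Omega\setminus F|\}\le CP(F)$. The minimum is therefore at most $\omega(CP(F))P(F)$.
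\end{proof}

\begin{lmm}[Primitives with small support]\label{lmm:primitive}
Assume that the embedding is compact. Let $B$ be a ball of small radius $r$ centered on $Z$, and let $N\subset B$ be a possibly empty set such that $Z\cup N$ is closed and connected. Then every curl-free $\R^2$-valued Radon measure on $\Omega\setminus N$ that vanishes outside $\overline B$ equals $Dk$ for some $k\in BV_{\mathrm{loc}}(\Omega\setminus N)$ with $|\{k\ne0\}|=o(r)$.
\end{lmm}

\begin{proof}
Every loop in $\Omega\setminus N$ is homologous there to a combination of loops that closely surround the components of $\R^2\setminus\Omega$ other than $Z$. These loops avoid $\overline B$. So the measure has no periods, and it has a primitive $k$.

The function $k$ is constant on each component $V_i$ of $\Omega\setminus\overline B$, and $\sum_iP(V_i)\le2\pi r$. By Lemma \ref{lmm:iso}, $\sum_i\min\{|V_i|,|\Omega\setminus V_i|\}=o(r)$. Hence one component satisfies $|\Omega\setminus V_i|=o(r)$. We subtract from $k$ its value on that component.
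\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm:interior}]
In each case we take a sequence of counterexamples $x_n,r_n$ and apply Theorem \ref{thm:interior}(d) at a scale $\delta_n=o(r_n)$.

(i) Let $\delta_n$ be the diameter of the component through $x_n$, or the distance from $x_n$ to a nearby point of another component. The rescaled sets are connected and have large diameter in large balls, a contradiction.

(ii) If $\int_{B_{r_n}(x_n)}|\nabla u|^2=o(r_n)$, choose $\delta_n$ so that this integral is still $o(\delta_n)$. The limit is a line or a triple junction, so $x_n$ is not a loose end for large $n$.

(iii) Suppose that the statement fails with $c(\eps)=1/n$, and take $\delta_n=r_n/\sqrt n$. For each fixed $R$, the rescaled arc contains a point $z_n$ with $|z_n|=R$. If $R$ is large, the limit set near $z=\lim z_n$ is a segment, and the limit energy in $B_1(z)$ is less than $\eps$. For large $n$, the ball $B_1(z_n)$, scaled back, then has the required properties.
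\end{proof}

\end{document}
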